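\documentclass[10pt]{amsart}
\usepackage{a4,amssymb,amsfonts}

\newcommand{\RR}{{\mathbb R}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\scal}{\operatorname{Scal}}
\newcommand{\OO}{\mathrm{O}}

\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title[Almost Equality in Friedrich's Estimate]
{Almost Equality in Friedrich's Estimate by an Explicit Conformal Change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C27, 53C18}

\keywords{Dirac operator, Friedrich's estimate, positive scalar curvature,
conformal change}


\begin{abstract}
We give a short proof of the theorem of B\"ar and Dahl that Friedrich's
Dirac eigenvalue estimate is almost sharp on each compact spin manifold of
positive scalar curvature. The metrics are given by an explicit formula and
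are conformal to the original one.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Result}

Let $(M,g)$ be a compact Riemannian spin manifold without boundary, of
dimension $n\geq 2$, and write $\lambda_1(D_g^2)$ for the lowest eigenvalue
of the square of its Dirac operator. Friedrich's estimate \cite{friedrich}
states that
\begin{equation}\label{friedrich}
\lambda_1(D_g^2)\geq\frac{n}{4(n-1)}\min_M\scal_g .
\end{equation}
When the scalar curvature is positive, equality requires a real Killing
spinor, and few manifolds have one, see \cite{baer93}. Larger constants are
known for K\"ahler metrics \cite{kirchberg}, for quaternionic K\"ahler
metrics \cite{ksw}, and for metrics with a nonzero harmonic one-form of
constant length \cite{mo}.

Moroianu and Ornea conjectured that a nonzero first Betti number would
already give a larger constant. B\"ar and Dahl \cite{bd} disproved this by
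showing that no topological hypothesis can. Their proof deforms the round
sphere to a hypersurface with large scalar curvature near the equator and
controls its first eigenvalue by the extrinsic bound of \cite{baer98}. It
then attaches $M$ by the Gromov--Lawson construction \cite{gl} and compares
eigenvalues by a cutoff argument. One could keep the sphere round by using
the quantitative connected sum of Sweeney \cite{sweeney}, but a neck would
still have to be built, smoothly in the parameter.

Here we replace all of these steps by two direct computations. They prove
the theorem of B\"ar and Dahl, with the additional information that the
conformal class need not be changed.

\begin{theorem}
Let $(M,h)$ be a compact $n$-dimensional Riemannian spin manifold with
$\scal_h>0$.

Then there are $\eps_0>0$ and metrics $g_\eps$ conformal to $h$, depending
smoothly on $\eps\in(0,\eps_0]$, which satisfy
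\begin{itemize}
\item $\scal_{g_\eps}\geq n(n-1)$,
\item $\frac{n^2}{4}\leq\lambda_1(D^2_{g_\eps})\leq\frac{n^2}{4}+\eps$.
\end{itemize}
\end{theorem}

For $n\geq3$ the metrics are constant multiples of
$$
\left(s^{2-n}+s^{\frac52-n}+K\right)^{\frac{4}{n-2}}h,
\qquad s=\sqrt{t^2+f},
$$
where $f$ agrees near a point $p$ with the squared distance from $p$, the
constant $K$ is large and fixed, and $t$ is proportional to $\eps^2$. The
first summand inflates a small neighborhood of $p$ to an almost round
sphere. The second absorbs the resulting curvature error near $p$, and the
third absorbs it on the rest of $M$. In this range of dimensions we use
only \eqref{friedrich}, the Rayleigh principle, and the conformal
transformation laws for the Dirac operator and the scalar curvature.

The ingredients come from work on the Yamabe problem and its spinorial
analogue. The function $s^{2-n}$ is Aubin's test function \cite{aubin}, see
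also \cite{lp}. Adding a correction or a background function to it is
familiar from the construction of blow-up solutions, for instance in
\cite{epv,pr}, and powers like $s^{5/2-n}$ are standard barriers. The test
spinor in Lemma~\ref{lemmadirac} is a coordinate-free version of the one
with which Ammann, Grosjean, Humbert, and Morel \cite[Sec.~5]{aghm} bound
the volume-normalized first eigenvalue in a conformal class; see also
Ammann's earlier paper \cite{ammann}. That enlarging the conformal factor
lowers the eigenvalue is known as well, compare \cite[Sec.~2.1]{qsw}. The
point of this note is that the above conformal factor also gives the
required \emph{pointwise} bound on scalar curvature.

\section{The Proof}

We fix some notation and then treat the eigenvalue and the scalar curvature
in one lemma each. Until the proof of the theorem we assume $n\geq3$. All
norms, operators, and integrals refer to $h$ unless indicated otherwise.
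Our sign conventions are $\Delta=-\dive\grad$ and
$X\cdot X\cdot\sigma=-|X|^2\sigma$.

Let $r$ be the distance from a point $p\in M$. Choose $f\in C^\infty(M)$
with $f=r^2$ near $p$ and $f>0$ on $M-\{p\}$. For $t\in(0,1]$ put
$$
X:=\tfrac12\grad f,\qquad s:=\sqrt{t^2+f},\qquad w:=\frac{2t}{s^2}.
$$
In the model case of Euclidean $\RR^n$ with $f=|x|^2$, the metric $w^2h$ is
that of the unit sphere in stereographic coordinates.

All constants, including those in the symbols $\OO(\cdot)$, are independent
of $t$ and of the point in $M$. The letters $c$ and $C$ denote positive
constants which may change from line to line. We have $t\leq s\leq C$ and
$\grad s=X/s$. Moreover, on all of $M$,
\begin{equation}\label{basic}
|X|=\OO(s),\qquad |X|^2=s^2-t^2+\OO(s^3),\qquad \dive X=n+\OO(s).
\end{equation}
Indeed, in normal coordinates about $p$ we have $X=\sum_jx^j\partial_j$, so
that $|X|=r\leq s$, $|X|^2=f$, and $\dive X=n+\OO(r)$ near $p$. Outside a
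fixed neighborhood of $p$ we have $s\geq c$, and there \eqref{basic} only
says that $|X|$, $|X|^2-f$, and $\dive X-n$ are bounded.

\begin{lemma}\label{lemmadirac}
There are $t_0\in(0,1]$ and $C>0$ such that for all $t\in(0,t_0]$ and all
smooth functions $F\geq w$ on $M$ we have
$$
\lambda_1(D^2_{F^2h})\leq\left(\frac n2+C\sqrt t\right)^2 .
$$
\end{lemma}

\begin{proof}
The spinor bundles of $h$ and $F^2h$ can be identified isometrically so that
$$
D_{F^2h}\big(F^{-\frac{n-1}{2}}\psi\big)=F^{-\frac{n+1}{2}}D\psi,
$$
see \cite{hitchin} or \cite[Sec.~5.2]{aghm}. The volume element of $F^2h$
is $F^n\,dV$. Hence, for any smooth spinor field $\psi\not\equiv0$, the
Rayleigh quotient of $F^{-\frac{n-1}{2}}\psi$ gives
\begin{equation}\label{rayleigh}
\lambda_1(D^2_{F^2h})
\leq\frac{\int_MF^{-1}|D\psi|^2\,dV}{\int_MF\,|\psi|^2\,dV}
\leq\frac{\int_Mw^{-1}|D\psi|^2\,dV}{\int_Mw\,|\psi|^2\,dV}.
\end{equation}
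Fix any smooth spinor field $\sigma$ on $M$ with $|\sigma(p)|>1$ and take
$$
\psi:=s^{-n}(t\sigma+X\cdot\sigma).
$$
Since $X$ is a gradient, $\nabla X$ is symmetric, and so
$\sum_je_j\cdot\nabla_{e_j}X=-\dive X$ in the Clifford algebra for any
orthonormal frame $e_1,\ldots,e_n$. By \eqref{basic} and $t\leq s$,
$$
D(t\sigma+X\cdot\sigma)
=tD\sigma-(\dive X)\,\sigma+\sum_je_j\cdot X\cdot\nabla_{e_j}\sigma
=-n\sigma+\OO(s).
$$
Using $\grad s^{-n}=-ns^{-n-2}X$ and \eqref{basic} once more we obtain
\begin{align*}
D\psi
&=-ns^{-n-2}\left(tX\cdot\sigma-|X|^2\sigma+s^2\sigma\right)+\OO(s^{1-n})\\
&=-ns^{-n-2}\left(tX\cdot\sigma+t^2\sigma\right)+\OO(s^{1-n}).
\end{align*}
In other words,
\begin{equation}\label{almosteigen}
D\psi=-\frac n2\,w\,\psi+\rho\qquad\text{with}\qquad|\rho|\leq Cs^{1-n}.
\end{equation}
We have $s^{4-2n}=s^{3-n}s^{1-n}\leq t^{3-n}f^{\frac{1-n}{2}}$, and
$f^{\frac{1-n}{2}}$ is integrable because it equals $r^{1-n}$ near $p$. Thus
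$$
\int_Mw^{-1}|\rho|^2\,dV\leq\frac Ct\int_Ms^{4-2n}\,dV\leq C\,t^{2-n}.
$$
Now choose $t_0$ so small that $f=r^2$ and $|\sigma|\geq1$ on the ball
$B_{t_0}(p)$, and let $t\leq t_0$. On $B_t(p)$ we have $s^2\leq2t^2$.
Clifford multiplication is skew-symmetric, so on this ball
$$
w\,|\psi|^2=2t\,s^{-2n-2}\,(t^2+|X|^2)\,|\sigma|^2\geq2^{-n}\,t^{1-2n}.
$$
The ball has volume at least $c\,t^n$, whence
$\int_Mw|\psi|^2\,dV\geq c\,t^{1-n}$. Now \eqref{rayleigh},
\eqref{almosteigen}, and the triangle inequality yield
$$
\sqrt{\lambda_1(D^2_{F^2h})}
\leq\frac n2+\frac{\|w^{-1/2}\rho\|_{L^2}}{\|w^{1/2}\psi\|_{L^2}}
\leq\frac n2+C\sqrt t .
$$
This proves the lemma.
\end{proof}

\begin{lemma}\label{lemmascal}
There are $K>0$ and $C>0$ such that for all $t\in(0,1]$ the function
$$
F_t:=2t\,u^{\frac{2}{n-2}},\qquad\text{where}\quad
u:=s^{2-n}+s^{\frac52-n}+K,
$$
satisfies
\begin{itemize}
\item $F_t\geq w$,
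\item $\scal_{F_t^2h}\geq\dfrac{n(n-1)}{1+C\sqrt t}$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertion holds because $u\geq s^{2-n}$. For the second we use
the transformation law for scalar curvature \cite{lp}, which here reads
\begin{equation}\label{yamabe}
\scal_{F_t^2h}=\frac{a\,\Delta u+\scal_h\,u}{4t^2\,u^{\frac{n+2}{n-2}}},
\qquad a:=\frac{4(n-1)}{n-2}.
\end{equation}
For fixed $\alpha>0$ we get from \eqref{basic}
\begin{align*}
\Delta s^{-\alpha}
&=\alpha\dive(s^{-\alpha-2}X)
=\alpha\,s^{-\alpha-2}\dive X-\alpha(\alpha+2)\,s^{-\alpha-4}|X|^2\\
&=\alpha(\alpha+2)\,t^2s^{-\alpha-4}+\alpha(n-2-\alpha)\,s^{-\alpha-2}
+\OO(s^{-\alpha-1}).
\end{align*}
We add the cases $\alpha=n-2$ and $\alpha=n-\frac52\geq\frac12$, dropping
the positive $t^2$-term in the latter. This gives
$$
\Delta u\geq n(n-2)\,t^2s^{-n-2}+\tfrac14s^{\frac12-n}-C_1s^{1-n}
$$
with a constant $C_1$ which does not depend on $K$. The function
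$x\mapsto\frac18x^{\frac12-n}-C_1x^{1-n}$ tends to $+\infty$ as
$x\searrow0$ and to $0$ as $x\to\infty$. It is therefore bounded below on
$(0,\infty)$ by a negative constant $-C_2$. Since $\scal_h>0$, we may put
$$
K:=\frac{a\,C_2}{\min_M\scal_h}.
$$
Then $\scal_h\,u\geq aC_2$, and with $a>4$ we find for the numerator in
\eqref{yamabe}
$$
a\,\Delta u+\scal_h\,u\geq4n(n-1)\,t^2s^{-n-2}+\tfrac12s^{\frac12-n}.
$$
As for the denominator, $s$ is bounded and $n\geq3$, so
$u=s^{2-n}(1+\OO(\sqrt s))$. Thus
$u^{\frac{n+2}{n-2}}\leq s^{-n-2}(1+B\sqrt s)$ for some constant $B>0$.
Altogether,
$$
\scal_{F_t^2h}\geq\frac{n(n-1)+\frac{s^2}{8t^2}\sqrt s}{1+B\sqrt s}.
$$
Let $A:=\sqrt{8n(n-1)B}$. At points where $s\geq At$ the right hand side is
at least $n(n-1)$. At all other points it is at least
$n(n-1)/(1+B\sqrt{At})$. The second assertion follows with $C=B\sqrt A$.
\end{proof}

\begin{proof}[Proof of the Theorem]
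If $n=2$, then each component of $M$ is a sphere by the Gauss--Bonnet
theorem. By uniformization $h$ is conformal to a metric of Gauss curvature
$1$. This metric has $\scal=2$ and $\lambda_1(D^2)=1$, see
\cite[Thm.~2.1.3]{ginoux}, and we take it as $g_\eps$ for all $\eps$.

Let $n\geq3$. Take $t_0$ from Lemma~\ref{lemmadirac}, take $F_t$ from
Lemma~\ref{lemmascal}, and let $C$ be a constant for which both lemmas
hold. For $t\in(0,t_0]$ set
$$
\tilde g_t:=\frac{F_t^2}{1+C\sqrt t}\;h .
$$
Dividing a metric by a constant multiplies both its scalar curvature and
$\lambda_1(D^2)$ by that constant. Hence $\scal_{\tilde g_t}\geq n(n-1)$ by
Lemma~\ref{lemmascal}. From \eqref{friedrich} and Lemma~\ref{lemmadirac} we
then get
$$
\frac{n^2}{4}\leq\lambda_1(D^2_{\tilde g_t})
\leq(1+C\sqrt t)\left(\frac n2+C\sqrt t\right)^2
\leq\frac{n^2}{4}+C'\sqrt t
$$
for some constant $C'>0$. Put $\eps_0:=C'\sqrt{t_0}$ and
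$g_\eps:=\tilde g_t$ with $t=(\eps/C')^2$. Since $s$ is smooth and positive
on $M\times(0,t_0]$, the family $g_\eps$ is smooth on $M\times(0,\eps_0]$.
\end{proof}

\end{document}
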